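\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[A nuclear pair of nonamenable group $C^*$-algebras]{Nonamenable groups whose reduced $C^*$-algebras form a nuclear pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
Let $\Gamma_1$ and $\Gamma_2$ be nonamenable discrete groups. Wiersma proved that $C^*_r(\Gamma_1)\otimes C^*_r(\Gamma_2)$ and $C^*(\Gamma_1)\otimes C^*_r(\Gamma_2)$ admit $2^{\aleph_0}$ $C^*$-norms when both groups contain $\F_2$. We show that it is enough for $\Gamma_2$ to contain $\F_2$. Our main result is that this remaining hypothesis cannot be dropped: there are finitely generated, residually finite, nonamenable groups for which $C^*_r(\Gamma_1)\otimes C^*_r(\Gamma_2)$ has exactly one $C^*$-norm.
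\end{abstract}

\maketitle

\section{Introduction}

Two $C^*$-algebras $\mc A$ and $\mc B$ form a \emph{nuclear pair} if their algebraic tensor product $\mc A\otimes\mc B$ carries only one $C^*$-norm, that is, if its minimal and maximal norms agree. This happens whenever one of the algebras is nuclear, but it can also happen when neither is. Kirchberg \cite{k} showed that an algebra with the local lifting property and an algebra with the weak expectation property always form a nuclear pair, and Pisier \cite{p2} constructed a nonnuclear algebra with both properties.

For a discrete group $\Gamma$, Lance \cite{l} proved that $C^*_r(\Gamma)$ is nuclear exactly when $\Gamma$ is amenable. Wiersma \cite{w} showed that in the nonamenable case $C^*_r(\Gamma)$ does not form a nuclear pair with itself or with $C^*(\Gamma)$. Extending a result of Ozawa and Pisier \cite{op} on free groups, he also found $2^{\aleph_0}$ $C^*$-norms on $\mc A\otimes C^*_{\ell^p}(\Gamma_2)$ when $\Gamma_1$ and $\Gamma_2$ both contain $\F_2$. Here $\mc A$ is any completion of $\C[\Gamma_1]$ lying between the reduced and the full one, and $C^*_{\ell^p}$, $2\le p<\infty$, is the completion of Brown and Guentner \cite{bg}, which is the reduced one for $p=2$. An analogue for a class of discrete quantum groups appears in \cite{q}. The statement one would like to have is that there are $2^{\aleph_0}$ norms for \emph{every} pair of nonamenable groups.

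We prove this statement when $\Gamma_2$ contains $\F_2$ and $\Gamma_1$ is an arbitrary nonamenable group (Theorem \ref{many}). The point here is the number of norms. That tensoring with a free group algebra can detect nonnuclearity was shown recently in \cite[Theorem 3.1]{n1}, for the free group factor; see also \cite[Section 4]{n2}. Our main result is that the general statement is false in the strongest possible way. We construct nonamenable groups $\Gamma_1$ and $\Gamma_2$ with
$$C^*_r(\Gamma_1)\otimes_{\max}C^*_r(\Gamma_2)=C^*_r(\Gamma_1)\otimes_{\min}C^*_r(\Gamma_2)$$
(Theorem \ref{main}). In other words, a representation of $\Gamma_1\times\Gamma_2$ is weakly contained in the regular representation as soon as its restrictions to both factors are.

The groups are limits of groups which are virtually subgroups of products of free groups. At each stage we spread every free factor over many commuting free groups, in a way which barely changes reduced norms. Commutativity lets us transpose certain matrices, and over a free group transposition can reduce the norm sharply. The closest use of this phenomenon that we know is by Jiang and Wu \cite{jw}, who apply it to one free group and two commuting subgroups of Thompson's group to show that the latter's von Neumann algebra contains no free group factor. We apply it along long chains of commuting groups, taken alternately from the two sides of the tensor product.

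We use \cite{bo} as a reference for tensor products and weak containment. Section 2 collects the basic facts and shows how to control reduced norms. Section 3 contains the chain argument, and Section 4 two lemmas on almost invariant measures. These are combined in Section 5, and the two theorems are proved in Section 6.

\section{Tempered representations}

All representations of groups are unitary, and $\lambda$ denotes the left regular representation of the group at hand. A representation is \emph{tempered} if it is weakly contained in $\lambda$. A representation of $\Gamma_1\times\Gamma_2$ is \emph{bitempered} if it is tempered on each $\Gamma_i$. For a matrix $f$ over $\C[\Gamma_1\times\Gamma_2]$, we write $\|f\|_{\max}$ for the supremum of $\|\pi(f)\|$ over bitempered $\pi$. Thus $\|f\|_{\max}$ and $\|\lambda(f)\|$ are the maximal and minimal norms coming from $C^*_r(\Gamma_1)\otimes C^*_r(\Gamma_2)$.

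Free groups are finitely generated, possibly trivial, and come with a basis. The free group on $E$ is $F(E)$. Given a homomorphism $F(E)\to Q$, not necessarily onto, we regard $(q,e)\in Q\times E$ as an edge from $q$ to $qe$. The \emph{girth} of $Q$ is the least length of a nontrivial word in the kernel. Matrix units are written $[x,y]$. Besides Fell's absorption principle, we need the following facts.
\begin{itemize}
\item Inducing from a product of subgroups $\Lambda_1\times\Lambda_2$ to $\Gamma_1\times\Gamma_2$ preserves bitemperedness. Hence $\|\cdot\|_{\max}$ on $\C[\Lambda_1\times\Lambda_2]$ is the same whether computed in the smaller or the larger group.
\item (Buchholz's inequality) Let $X$ be a matrix-valued function on a product $F_1\times\cdots\times F_k$ of free groups, supported on a product of spheres of radii $n_p$. A \emph{cut} is a choice of integers $0\le i_p\le n_p$. It splits each element of the support as $uv$, with $|u_p|=i_p$ and $|v_p|=n_p-i_p$. The corresponding \emph{flattening} is the block matrix $(X(uv))_{u,v}$. Then $\|\lambda(X)\|$ is at most the sum of the norms of all flattenings. This is \cite[Theorem 2.8]{bu}, applied to one factor at a time. For scalar $X$ it gives Haagerup's inequality $\|\lambda(X)\|\le\prod_p(n_p+1)\|X\|_2$ \cite{h}.
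\item For $g\ge1$, the group $F(E)$ has a finite quotient $Q(E,g)$ of girth greater than $g$ and order at most $\exp(C_Eg)$, which is functorial for bijections of $E$. To see this, embed $F(E)$ in $SL_2(\Z)$, reduce modulo a large enough integer of size $\exp(O(g))$, and intersect the images of the kernel under all permutations of $E$.
\end{itemize}

The next lemma is a variation on the usual proof that a free group acts amenably on its boundary. Let $F(E)$ act on the right on a set $Z$, and suppose each edge $(z,e)$ carries an arrow, pointing in either direction. Let $V(z)$ be the set of reduced words $w\ne1$ such that the path labelled $w$ starting at $z$ follows the arrow on its last edge.

\begin{lemma}\label{arrows}
For every $\eps>0$ there is $C$ with the following property. If $j\ge2$ and $R\ge C\log j$ are integers, there are nonnegative unit vectors $\zeta_z\in\ell^2(F(E))$ such that $\|\zeta_z-\lambda(e)\zeta_{ze}\|\le\eps$ whenever $e\in E$ and each of $V(z)$, $V(ze)$ contains at most $j$ words of length $R$.
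\end{lemma}

\begin{proof}
Take an integer $t\ge18/\eps^2$ and suppose $R\ge t\log_2(j(t+1))$. Call a point with no outgoing arrow a sink. Put $m_z(w)=0$ for $|w|>R$, and otherwise
$$m_z(w)=\big(1_{V(z)}(w)+t\cdot1_{\{zw\text{ is a sink}\}}\big)2^{-|w|/t}.$$
Following arrows from $z$ for $t$ steps, or until a sink is reached, shows that $\|m_z\|_1\ge t/2$. The brackets for $(z,ew)$ and $(ze,w)$ agree unless $w\in\{1,e^{-1}\}$, where they differ by at most $1$. If $w\neq1$ and $zw$ is a sink, then $w\in V(z)$. Therefore
$$\|m_z-\lambda(e)m_{ze}\|_1\le2+\|m_z\|_1/t+2j(t+1)2^{-R/t}\le9\|m_z\|_1/t.$$
So $\zeta_z=(m_z/\|m_z\|_1)^{1/2}$ satisfies $\|\zeta_z-\lambda(e)\zeta_{ze}\|^2\le18/t$.
\end{proof}

We close the section by showing that a free group can be spread over commuting free groups at little cost.

\begin{prop}\label{colors}
Let $F(E)\to Q$ be a homomorphism to a finite group, color the edges $Q\times E$ with at most $j$ colors, and let $G'$ be the direct product of the free groups on the color classes. Define a representation of $F(E)$ on $\ell^2(Q\times G')$ by
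$$\rho(e)=\sum_{q\in Q}[q,qe]\otimes\lambda((q,e)).$$
If the girth of $Q$ is large enough in terms of $j$ and $\eps$, there is an isometry $J$ such that $\|J\rho(e)-(\rho\otimes\lambda)(e)J\|\le\eps$ for all $e\in E$.
\end{prop}

\begin{proof}
Up to inversion in $G'$, $\rho$ is the permutation representation of the action $(q,\gamma)e=(qe,\gamma\cdot(q,e))$. Point each arrow in the direction in which the word length of $\gamma$ decreases. Let $R$ be as in Lemma \ref{arrows} and let the girth exceed $2R$.

Suppose $w\in V(q,\gamma)$ has length $R$ and its last edge has color $c$. The edges of color $c$ along its path are distinct, so they spell a reduced word $w_c$. The last letter of $w_c$ shortens the $c$-component of $\gamma$, so $w_c^{-1}$ is a suffix of that component. If $w'$ is another such word with the same last color, one of $w_c,w'_c$ is therefore a prefix of the other. Then one of the two paths contains the last edge of the other. Both lie in a tree, so $w=w'$. Thus Lemma \ref{arrows} applies at every point, and we take $J\delta_z=\delta_z\otimes\zeta_z$.
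\end{proof}

\section{Products of free groups}

Let $\Lambda=F_1\times\cdots\times F_m$ be a product of free groups. For $f\in\C[\Lambda]$, let $\vol(f)$ be the cardinality of the smallest product set containing $\supp f$. It is submultiplicative and at most $|\supp f|^m$. For a representation $\pi$ of $\Lambda$, let $\beta(\pi)$ be the least $\beta\ge0$ such that
$$\|\pi(f)\|\le\vol(f)^\beta\|\lambda(f)\|\qquad(0\ne f\in\C[\Lambda]).$$
By the Cauchy--Schwarz inequality, $\beta(\pi)\le1/2$. We first show that $\beta(\pi)$ is witnessed by functions of a special form. The factorization used is the canonical form of a matrix product state \cite{v}.

\begin{lemma}\label{mps}
Suppose $\beta(\pi)>b>0$. For arbitrarily large $\sigma$ there are subsets $W_p\subset F_p$ of spheres of radii $n_p=O(\log\sigma)$, with $\prod_p|W_p|\le\sigma$, and a function
$$f(w_1,\ldots,w_m)=x_1(w_1)\cdots x_m(w_m)$$
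supported on $\prod_pW_p$ with $\|\pi(f)\|\ge\sigma^b$. Here $x_p(w)$ is a $D_{p-1}\times D_p$ matrix, $D_0=D_m=1$, $D_p\le\sigma$, and
\begin{equation}\label{rowcol}
\Big\|\sum_wx_p(w)x_p(w)^*\Big\|\le1,\qquad\Big\|\sum_wx_p(w)^*x_p(w)\Big\|^{1/2}\le2\sigma^{d_{p-1}-d_p}
\end{equation}
for some $d_p\in[0,2]$ with $d_0=d_m=0$. In particular $\|f\|_2\le1$.
\end{lemma}

\begin{proof}
Choose $b'>b$ and $g$ with $\|\lambda(g)\|=1$ and $\|\pi(g)\|>\vol(g)^{b'}$. Necessarily $\vol(g)\ge2$. Let $\sigma=\vol(g)^{2t}$ with $t\to\infty$. Split $(g^*g)^t$ into its $O(t^m)$ restrictions to products of spheres. Normalizing one of them gives $h$ with $\|h\|_2=1$, $\vol(h)\le\sigma$ and $\|\pi(h)\|\ge\sigma^{b'-o(1)}$.

For $0\le p\le m$, take the singular value decomposition $h=\sum_\alpha s_{p,\alpha}u_{p,\alpha}\otimes v_{p,\alpha}$ separating the first $p$ variables from the rest, with $s_{p,\alpha}>0$ and $v_0=u_m=h$. Define $x_p$ by $v_{p-1,\alpha}(w,\cdot)=\sum_{\alpha'}x_p(w)_{\alpha\alpha'}v_{p,\alpha'}$. Then $h=x_1\cdots x_m$. With $s_p$ the diagonal matrix of singular values, orthonormality of the $v$'s and of the $u$'s gives
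$$\sum_wx_p(w)x_p(w)^*=1,\qquad\sum_wx_p(w)^*s_{p-1}^2x_p(w)=s_p^2.$$

For nonnegative integers $j=(j_0,\ldots,j_m)$ with $j_0=j_m=0$, keep only the indices with $2^{-j_p-1}<s_{p,\alpha}\le2^{-j_p}$, and call the resulting product $h_j$. Then $h=\sum_jh_j$. The truncated matrices satisfy \eqref{rowcol} with $d_p=j_p/\log_2\sigma$. It follows that $\|h_j\|_2^2\le D_p4^{p-j_p}$ for each $p$, so $\|\pi(h_j)\|\le2^m\sigma2^{-\max_pj_p}$. Hence the terms with some $d_p>2$ contribute $o(1)$ in total. There are $O(t^m)$ other terms, and one of them will do.
\end{proof}

A \emph{$(k,M)$-array} is a factor representation $\pi$ of $\prod_{i=1}^M\Lambda_i\times\prod_{j=1}^M\Lambda'_j$ which is tempered on $\prod_i\Lambda_i$ and on $\prod_j\Lambda'_j$, where each $\Lambda_i$ and $\Lambda'_j$ is a product of $k$ free groups. Its restriction to any subproduct is again a factor representation. Write $\pi_{ij}$ for the restriction to $\Lambda_i\times\Lambda'_j$. It will be essential that the number $M$ below does not depend on the ranks of the free groups.

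\begin{lemma}\label{chain}
For every $k$ and $0<b<1/2$ there is $M$ such that every $(k,M)$-array with $\beta(\pi_{ij})>b$ for all $i,j$ satisfies $\beta(\pi)>b+b^2/4$.
\end{lemma}

\begin{proof}
Choose an odd integer $r$, an integer $T$ and $\delta>0$ with
\begin{equation}\label{parameters}
2/r+4k/T+(6k+1)\delta<b/2,\qquad8\delta\le b^2.
\end{equation}
Apply Lemma \ref{mps} to each $\pi_{ij}$, listing the free factors of $\Lambda_i$ first, and taking $\sigma$ so large that
\begin{equation}\label{large}
3\prod_{p=1}^{2k}(n_p+1)(2\rank F_p+1)^2\le\sigma^\delta.
\end{equation}
Color the pair $(i,j)$ by $(\lfloor d_p/\delta\rfloor)_p$. The number of colors depends only on $k$ and $b$, so for large $M$ the complete bipartite graph has a monochromatic simple path with $r$ edges. Let $\Delta_0,\ldots,\Delta_r$ be the groups along it. For $1\le l\le r$ we have a function $f_l\in\C[\Delta_{l-1}\times\Delta_l]$ with parameter $\sigma_l$. The exponents of each $f_l$ are within $\delta$ of those of $f_1$, which we call $d_0,\ldots,d_{2k}$.

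\emph{A long product with large norm.} Put $h_l=f_l^*f_l$. The Bernstein polynomials
$$P_n(x)=\sum_{(1-\delta)n\le i\le n}\binom nix^i(1-x)^{n-i}$$
are bounded by $1$ on $[0,1]$ and converge pointwise to a function equal to $1$ near $1$. So $P_n(\pi(h_l)/\|\pi(h_l)\|)$ converges strongly to an operator $H_l\ne0$. Let $B=rT$, and let $l(1),\ldots,l(B)$ consist of $T$ \emph{rounds} $1,\ldots,r$. Since $\pi$ is a factor representation of $\prod_l\Delta_l$, there are elements $c_i$ of this group with
$$H_{l(1)}\pi(c_1)H_{l(2)}\cdots\pi(c_{B-1})H_{l(B)}\ne0.$$

Let $N\to\infty$, put $N_l=\lfloor N/(2\log_2\sigma_l)\rfloor$, and approximate $H_l$ using $P_{N_l}$. The monomials of $P_n$ have degrees in $[(1-\delta)n,n]$, and the absolute values of its coefficients sum to at most $3^n$. Also $\|\pi(h_l)\|\ge\sigma_l^{2b}$ and $3\le\sigma_l^\delta$. Expanding, we find $m_i\in[(1-\delta)N_{l(i)},N_{l(i)}]$ such that
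\begin{equation}\label{lower}
Z=h_{l(1)}^{m_1}c_1h_{l(2)}^{m_2}\cdots c_{B-1}h_{l(B)}^{m_B}\quad\text{satisfies}\quad\|\pi(Z)\|\ge2^{(b-\delta-o(1))BN}.
\end{equation}

\emph{Removing cancellations.} The element $Z$ is a product of $O(N)$ \emph{pieces}, each of the form $f_l$, $f_l^*$ or $c_i$. Note that $f_l^*$ has the form in Lemma \ref{mps}, with sets $W_p^{-1}$ and matrices $\overline{x_p(w^{-1})}$. A \emph{term} is a choice of one word from each set $W_p$ of each piece, the sets for $c_i$ being singletons. There are at most $2^{BN}$ terms.

Given a term, reduce the concatenated word in each free factor from left to right. Record which positions cancel against which, the letters in these positions, and the first and last surviving letter of each piece. Call the set of terms with a given record a \emph{cell}. The reduction only ever compares recorded letters, so a cell $\mc C$ is a product of subsets of the sets $W_p$. Multiplication maps $\mc C$ injectively onto a product set inside a product of spheres of radii $O(N)$. Write $Z=\sum_{\mc C}Z_{\mc C}$ accordingly. Then
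\begin{equation}\label{cells}
\vol(Z_{\mc C})\le|\mc C|,\qquad\sum_{\mc C}\|Z_{\mc C}\|_2=O(2^{\delta BN}).
\end{equation}
To see the second assertion, note that the matching of positions is determined by the number of letters of each piece that cancel to the left in each free factor. By \eqref{large}, there are $O(2^{\delta BN})$ choices for the matching and the recorded surviving letters. Fix these. Now $\|Z_{\mc C}\|_2$ is the product of the $\ell^2$-norms of the restricted pieces, and we sum over the cancelled letters, each of which is a variable in exactly two pieces. Repeated use of the Cauchy--Schwarz inequality bounds this sum by the product of the $\ell^2$-norms of the pieces, which is at most $1$.

\emph{The norm of a cell.} We claim that, uniformly in $\mc C$,
\begin{equation}\label{onecell}
\|\pi(Z_{\mc C})\|\le2^{(2/r+4k/T+6k\delta+o(1))BN}.
\end{equation}
Restricting to subsets of the $W_p$ preserves \eqref{rowcol}. Write each restricted piece $f_l$ or $f_l^*$ as $\sum_\alpha y_\alpha y'_\alpha$, with \emph{halves} $y=x_1\cdots x_k$ and $y'=x_{k+1}\cdots x_{2k}$. Because the groups $\Delta_l$ commute,
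$$Z_{\mc C}=X_0X_1\cdots X_r,$$
where $X_l$ is the following matrix over $\C[\Delta_l]$. Its rows are indexed by the tuples of indices $\alpha$ of all pieces $f_l,f_l^*$, and its columns by those of all pieces $f_{l+1},f_{l+1}^*$. Its entries are the products, in the original order, of the halves and of the components of the $c_i$ that belong to $\Delta_l$. In particular $X_0$ is a row and $X_r$ is a column.

Since $\pi$ is tempered on $\Delta_l$, Buchholz's inequality bounds $\|\pi(X_l)\|$ by a polynomial in $N$ times the largest norm of a flattening. Each flattening is a tensor product of flattenings of halves. Every half has $\ell^2$-norm at most $\sigma^{1/2}$, so each power $h_{l(i)}^{m_i}$ contributes a factor of at most $2^N$. This gives the bound $2^{TN}$ for $l=0$ and $l=r$.

Let $0<l<r$. Extend the cut of each of the $k$ reduced words to a cut of the unreduced word. In all but at most $k$ rounds, there is then a set $\Sigma$ of free factors of $\Delta_l$ whose letters all go to the rows, while the letters of the remaining factors all go to the columns. Consider a half $y$ in such a round. If its index $\alpha$ is a column index, its flattening is a composition of amplifications of the columns $(x_p(w))_w$ for $p\in\Sigma$ and the rows $(x_p(w))_w$ for $p\notin\Sigma$. Its norm is at most the product over $p\in\Sigma$ of the second bounds in \eqref{rowcol}. If $\alpha$ is a row index, transposing this scalar matrix gives the product over $p\notin\Sigma$ instead. The same holds for $y'$ with the two cases exchanged.

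Thus in such a round the powers of $h_l$ and $h_{l+1}$ use complementary sets of indices $p$. Each $p$ contributes at most $2^{(d_{p-1}-d_p+6\delta)N}$ for large $N$. The round therefore contributes at most $2^{(\mp d_k+6k\delta)N}$, with the minus sign when $\Delta_l$ is some $\Lambda_i$ and the plus sign otherwise. An exceptional round contributes at most $2^{2N}\le2^{(\mp d_k+4)N}$. As $r$ is odd, both signs occur equally often for $0<l<r$, and multiplying the bounds gives \eqref{onecell}.

\emph{Conclusion.} At most $2^{bBN/2}$ cells have more than $2^{(1-b/2)BN}$ elements. By \eqref{parameters} and \eqref{onecell}, their total contribution is negligible compared with \eqref{lower}. By \eqref{cells}, Haagerup's inequality and the definition of $\beta(\pi)$, the other cells contribute at most $2^{((1-b/2)\beta(\pi)+\delta+o(1))BN}$. Hence $(1-b/2)\beta(\pi)\ge b-2\delta$. Since $\beta(\pi)\ge\beta(\pi_{ij})>b$, we get $\beta(\pi)>b-2\delta+b^2/2\ge b+b^2/4$.
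\end{proof}

\begin{prop}\label{array}
For every $k$ and $\eps>0$ there is $M=M(k,\eps)$ such that every $(k,M)$-array has a pair $(i,j)$ with
$$\|\pi(f)\|\le|\supp f|^\eps\|\lambda(f)\|\qquad(f\in\C[\Lambda_i\times\Lambda'_j]).$$
\end{prop}

\begin{proof}
If there is no such pair, then $\beta(\pi_{ij})>b_0:=\eps/2k$ for all $i,j$. Let $M_0$ be given by Lemma \ref{chain} for $k$ and $b_0$. Grouping the $\Lambda_i$, and likewise the $\Lambda'_j$, into blocks of $M_0$ gives a $(kM_0,M/M_0)$-array in which every pair has exponent greater than $b_1=b_0+b_0^2/4$. Repeat this. After a number $t$ of steps depending only on $b_0$ we have $b_t\ge1/2$, which is impossible. So $M=M_0\cdots M_{t-1}$ works.
\end{proof}

\section{Almost invariant measures}

Fix a finite set $S$. An \emph{$S$-set} is a countable set $\Omega$ with a permutation $\omega\mapsto\omega s$ for each $s\in S$. Given a finite measure $\mu$ on $\Omega$, the \emph{weight} of the edge $(\omega,s)$ is $\sqrt{\mu(\omega)\mu(\omega s)}$, and $\Phi(\mu)$ is the total weight. The function $\Phi$ is concave, and $0\le\Phi\le|S|$ on probability measures. If $\mu$ is pushed forward by an equivariant map, the weight of an edge is at least the total weight of the edges above it. In particular $\Phi$ does not decrease.

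\begin{lemma}\label{threshold}
Let $\mu$ be a probability measure on a finite $S$-set $\Omega$. For $1\le i\le k$ let $\omega\mapsto\omega_i\mapsto\omega'_i$ be equivariant maps, and let $T_i\ge T>1$. There is $t\in[2,3]$ such that the set
$$\{i:\mu(\omega_i\mid\omega'_i)\ge T_i^{-t}\}$$
changes only along edges of total weight at most $4k|S|/\log T$.
\end{lemma}

\begin{proof}
Since $\sqrt{ab}\,|\log(a/b)|\le|a-b|$, the weighted sum over all edges of the absolute change in $\log\mu(\omega_i)$ is at most $2|S|$. The same holds for $\log\mu(\omega'_i)$. Now average over $t$.
\end{proof}

From now on $\Omega$ and $\mu$ depend on a parameter $n\to\infty$, which we suppress. A function on $\Omega$ is \emph{stable} if it changes only along edges of total weight $o(1)$. Adjoining a stable function as a new coordinate, on which $S$ acts trivially, changes $\Phi(\mu)$ by $o(1)$.

Fix a finite alphabet $E=\bigsqcup_{p\in P}E_p$ and put $G=\prod_pF(E_p)$. For $A\subset P$, let $G_A=\prod_{p\in A}F(E_p)$, and let $\lambda_A$ be its regular representation, viewed as a representation of $G$. Fix a finite $S$-set $X$ and letters $e(x,s)\in E$. If $Z$ is a right $G$-set, then $X\times Z$ is an $S$-set under $(x,z)s=(xs,z\,e(x,s))$.

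Given a homomorphism from $F(E_p)$ to a finite group $R$, let $R[r]=(\Z/r)^{R\times E_p}\rtimes R$. We map $F(E_p)$ to $R[r]$ so that $(v,q)e=(v+\delta_{(q,e)},qe)$, and call $v$ the \emph{flow}. The next lemma says that a free factor whose flow is concentrated on few values behaves amenably.

\begin{lemma}\label{sections}
Fix $P_0\subset P$, $\eta>0$, and coprime integers $r\ge2$, $\ell\ge1$. For each $n$, suppose we have homomorphisms from the $F(E_p)$ to finite groups $R_p$, a finite abelian group $K$ with $\ell K=0$, a finite set $I$, and a number $T$. Put
$$Y=X\times\prod_{p\in P}R_p,\qquad V_A=\prod_{p\in A}(\Z/r)^{R_p\times E_p},\qquad\Omega=Y\times V_{P_0}\times K\times I.$$
Let $s$ act on $(y,v)$ as above, translate $z\in K$ by an amount depending only on $(y,s)$, and fix $\iota\in I$. Let $\mu$ be a probability measure on $\Omega$ with image $\nu$ on $X$. Assume that
$$T\to\infty,\qquad\frac{\operatorname{girth}R_p}{\log\log(T|Y|)}\to\infty\quad(p\in P_0),\qquad\Phi(\nu)-\Phi(\mu)\le\eta+o(1).$$
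Then, along a subsequence, there are a stable function $\omega\mapsto A(\omega)\subset P_0$ and nonnegative unit vectors $b(x,A)\in\ell^2(G_A)$ such that:
\begin{enumerate}
\item[(a)] if $p\in P_0$ and $\Sigma\subset\Omega$ is a set on which $v_p$ takes at most $T$ values for each $(y,z,\iota)$, then $\mu\{\omega\in\Sigma:p\notin A(\omega)\}\le1/T$;
\item[(b)] writing $A=A(\omega)$ and $x$ for the $X$-coordinate of $\omega$,
$$\sum_{\omega,s}\sqrt{\mu(\omega)\mu(\omega s)}\,\Big(1-\big\langle\lambda_A(e(x,s))b(xs,A),b(x,A)\big\rangle\Big)\le2\ell^2\eta+o(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{threshold}, $A(\omega)=\{p\in P_0:\mu(v_p\mid y,z,\iota)\ge T^{-t}\}$ is stable for suitable $t\in[2,3]$. Property (a) is immediate.

Pass to a subsequence along which the law of $(x,A)$ converges to some $\nu'$, with image $\nu_\infty$ on $X$. For a probability measure $\nu''$ on pairs $(x,A)$, let $\Psi(\nu'')$ be the supremum of $\Phi$ over its lifts to $\bigsqcup_AX\times G_A$. Equivalently,
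$$\Psi(\nu'')=\sup_b\sum_{x,A,s}\sqrt{\nu''(x,A)\nu''(xs,A)}\,\big\langle\lambda_A(e(x,s))b(xs,A),b(x,A)\big\rangle.$$
The first description shows that $\Psi$ is concave and the second that it is continuous. As $A$ is stable and $\Phi(\nu')\le\Phi(\nu_\infty)$, property (b) will follow from $\Psi(\nu')\ge\Phi(\nu_\infty)-\ell^2\eta$. Suppose this inequality fails. By separation there are a function $u(x,A)\ge0$ and constants $\gamma\ge0$, $\delta>0$ with
\begin{equation}\label{separate}
\int u\,d\nu''+\Psi(\nu'')\le\gamma\ \text{ for all }\nu'',\qquad\int u\,d\nu'+\Phi(\nu_\infty)-\ell^2\eta>\gamma+2\delta.
\end{equation}

Let $\mc M_A$ be the self-adjoint operator on $\ell^2(Y\times V_A)$ with quadratic form
$$\sum_\omega u(x,A)|f(\omega)|^2+\operatorname{Re}\sum_{\omega,s}f(\omega s)\overline{f(\omega)}.$$
The Fourier transform on $V_A$ splits it into operators $\mc M_{A,\chi}$ on $\ell^2(Y)$. We show that almost all of these have norm at most $\gamma+2\delta$.

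Put $j=\lceil\log^2(T|Y|)\rceil$. On each edge of $R_p[r]$ lying over $(q,e)$, point the arrow toward the endpoint whose flow vanishes at $(q,e)$ if there is one, and arbitrarily otherwise. A reduced path shorter than half the girth of $R_p$ can follow the arrow on its last edge only if that edge lies in the support of the initial flow. So for large $n$, Lemma \ref{arrows} applies with $\eps=\delta/|S|$ wherever the flow is supported on at most $j$ edges. Let $f\ge0$ be a unit vector supported where this holds for all $p\in A$. The tensor products of the vectors $\zeta$ lift the measure $f^2$ to $Y\times V_A\times G_A$ while decreasing $\Phi$ by at most $\delta$. Projecting to $X\times G_A$ and using \eqref{separate} gives $\langle\mc M_Af,f\rangle\le\gamma+\delta$. As $\mc M_A$ has nonnegative entries, its compression to these points has norm at most $\gamma+\delta$. Therefore
$$\frac1{|V_A|}\sum_\chi\operatorname{Tr}\mc M_{A,\chi}^{2j}=\sum_{y\in Y}\|\mc M_A^j\delta_{(y,0)}\|^2\le|Y|(\gamma+\delta)^{2j},$$
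and the proportion of $\chi$ with $\|\mc M_{A,\chi}\|>\gamma+2\delta$ is $o(T^{-3|P|})$.

Next, restrict $\mu$ to $\{A(\omega)=A\}$, push it to $Y\times V_A\times K\times I$, and let $f_A$ be the square root of the result. By stability, $\sum_A\Phi(f_A^2)\ge\Phi(\nu)-\eta-o(1)$. The unitary Fourier transform on $V_A\times K$ splits the $f_A$ into functions $f=f_{A,\chi,\kappa,\iota}$ on $Y$. For fixed $(y,z,\iota)$, the support of $f_A$ has at most $T^{3|P|}$ points, so
\begin{equation}\label{spread}
\sum_{\kappa,\iota}\|f_{A,\chi,\kappa,\iota}\|^2\le T^{3|P|}/|V_A|\qquad\text{for every }\chi.
\end{equation}
Moreover
$$\sum_A\Phi(f_A^2)=\sum_{f,y,s}|f(y)f(ys)|\cos\vartheta(f,y,s),\qquad\sum_{f,y,s}|f(y)f(ys)|\le\Phi(\nu),$$
where $\vartheta(f,y,s)$ is the argument of $f(ys)\overline{f(y)}$ times the value of $(\chi,\kappa)$ on the increment along $(y,s)$.

Replace $f$ by $f'=f^\ell/|f|^{\ell-1}$, taken to be zero where $f$ is, and replace $(\chi,\kappa)$ by $(\chi^\ell,\kappa^\ell)=(\chi^\ell,1)$. This multiplies each $\vartheta$ by $\ell$. Since $1-\cos\ell\vartheta\le\ell^2(1-\cos\vartheta)$, we obtain
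$$\sum_f\langle\mc M_{A,\chi^\ell}f',f'\rangle\ge\int u\,d\nu'+\Phi(\nu_\infty)-\ell^2\eta-o(1).$$
But $\chi\mapsto\chi^\ell$ is a bijection, so by \eqref{spread} and the preceding spectral estimate the left side is at most $\gamma+2\delta+o(1)$. This contradicts \eqref{separate}.
\end{proof}

\section{Substitutions}

A \emph{system} is a group $W=G\rtimes H$, where $G=\prod_{p\in P}F(E_p)$ for a nonempty finite alphabet $E=\bigsqcup_pE_p$, and $H$ is a finite group acting on $E$ and permuting the sets $E_p$. We work with a product $W=W_1\times W_2$ of two systems, so that $P=P_1\sqcup P_2$, $G=G_1\times G_2$ and $H=H_1\times H_2$. We embed $\C[W]$ in the matrix algebra $M_H(\C[G])$ by
$$\gamma h\mapsto\sum_{x\in H}[x,xh]\otimes x\gamma x^{-1}.$$
This is the formula for induced representations, so the embedding preserves both the reduced norm and $\|\cdot\|_{\max}$.

Given integers $L,n\ge1$, we construct a new product of two systems. Put $\ell=6L+1$. Let $B_p=Q(E_p,n)[2\ell]$, and let $N_p$ be its group of flows, with the supremum metric coming from the cyclic distance on $\Z/2\ell$. Using Proposition \ref{array}, put
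$$k=\sum_p|N_p|,\qquad M=M(k,1/n),\qquad g=nkM\prod_p|B_p|.$$
The two sides are now treated differently:
\begin{align*}
R_p&=B_p\times Q(E_p,g),&Q_p&=R_p[2]\times Q(E_p,g')&&(p\in P_1),\\
R_p&=B_p\times Q(E_p,g^2),&Q_p&=R_p[3]\times Q(E_p,g')&&(p\in P_2),
\end{align*}
where $g'$ will be chosen in a moment. A point $q\in Q_p$ has a coordinate $c\in N_p$ and a flow $v$ on the edges of $R_p$. For any $c\in N_p$, let $v^c$ be the restriction of $v$ to the edges whose initial vertex has $N_p$-coordinate at distance greater than $L$ from $c$. Give the edge $(q,e)$ the color $(p,c,v^c)$, where $c$ and $v$ are the coordinates of $q$. The number of colors does not depend on $g'$, and we take $g'$ so large that Proposition \ref{colors} holds for every $p$ with $\eps=1/n$.

Left multiplication by $Q_p$ permutes the color classes. Indeed, it acts isometrically on $N_p$, and two points with coordinate $c$ give the same color exactly when their flows differ only on edges starting within distance $L$ of $c$. The group $H$ also permutes the classes, by functoriality. So the alphabet $\bigsqcup_pQ_p\times E_p$, partitioned by color, and the group $H'=(\prod_pQ_p)\rtimes H$ define a product of two systems $W'=G'\rtimes H'=W'_1\times W'_2$.

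The \emph{substitution} $\theta_{L,n}\colon W\to W'$ is the homomorphism fixing $H$ and sending $e\in E_p$ to $(1,e)\bar e$, where $\bar e$ is the image of $e$ in $Q_p$. It maps $W_i$ into $W'_i$. Identify $qx\in H'$ with $(x,q)\in H\times\prod_pQ_p$. Then $\theta_{L,n}$ extends to the $*$-homomorphism $M_H(\C[G])\to M_{H'}(\C[G'])$ which replaces each $e\in E_p$ by $\sum_{q\in Q_p}[q,qe]\otimes(q,e)$. Tensoring the isometries from Proposition \ref{colors} and using Fell's principle gives
\begin{equation}\label{reduced}
\limsup_n\|\lambda(\theta_{L,n}f)\|\le\|\lambda(f)\|\qquad\text{for every matrix $f$ over }\C[G].
\end{equation}

A \emph{pencil} over $W$ is an element
$$a=a_0\otimes1+\sum_{s\in S}\big(a_s\otimes e_sh_s+a_s^*\otimes(e_sh_s)^{-1}\big)\in M_d\otimes\C[W]$$
with $e_s\in E$, $h_s\in H$, $\|a_s\|\le1$ and $a_0\ge2|S|$. It is positive in every representation. It makes $X=H$ an $S$-set, with $xs=xh_s$ and letters $e(x,s)=xe_sx^{-1}$. The element $\theta_{L,n}a$ is a pencil with the same coefficients, and its $S$-set is $H'=H\times\prod_pQ_p$ with the action of Section 4. A state on $M_d\otimes M_H(\C[G])$ gives a probability measure on $H$ by restriction to diagonal matrices.

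\begin{lemma}\label{step}
Fix $L$ and a pencil $a$. For infinitely many $n$, let $\varphi_n$ be a pure state of the $\|\cdot\|_{\max}$-completion of $M_d\otimes M_{H'}(\C[G'])$. Suppose that its measure $\mu$ on $H'$ and the image $\nu$ of $\mu$ on $H$ satisfy $\Phi(\nu)-\Phi(\mu)\le L^{-3}$. Then
$$\limsup_n\varphi_n(\theta_{L,n}a)\le\|\lambda(a)\|+C/L,$$
where $C$ depends only on $|S|$.
\end{lemma}

\begin{proof}
We may assume that $\varphi_n(\theta_{L,n}a)$ converges, and pass to subsequences freely. There are an irreducible bitempered representation $\pi$ of $G'$ and a unit vector $\xi\in\ell^2(H';\C^d\otimes\mc H_\pi)$ implementing $\varphi_n$, and $\mu(\omega)=\|\xi(\omega)\|^2$. A point $\omega\in H'$ has coordinates $x\in H$, $y\in Y=H\times\prod_pR_p$, $c_p\in N_p$, and flows $v_p$ on the $R_p$. Write $\mathbf v=(v_p)_{p\in P_1}$ and $\mathbf w=(v_p)_{p\in P_2}$.

\emph{Popular colors.} Let $T_1=\exp g$ and $T_2=\exp\exp(g^{3/2})$. Define
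\begin{align*}
D_p(\omega)&=\{c\in N_p:\mu(v_p^c\mid y,\mathbf w)\ge T_1^{-t}\}&&(p\in P_1),\\
D_p(\omega)&=\{c\in N_p:\mu(v_p^c\mid y)\ge T_2^{-t}\}&&(p\in P_2).
\end{align*}
The increments of all flows depend only on $y$ and $s$, so Lemma \ref{threshold} applies. Since $k/g\to0$, we can choose $t\in[2,3]$ making $D=(D_p)_p$ stable. We now apply Lemma \ref{sections} to three images of $\mu$, each time with $\eta=L^{-3}$.

Suppose $p\in P_i$ and $D_p(\omega)$ contains points $c,c'$ at distance greater than $2L$. Then $v_p^c$ and $v_p^{c'}$ determine $v_p$. So on this event $v_p$ takes at most $(kT_i^3)^2\le T_i^7$ values, given $(y,\mathbf w)$ if $i=1$ and given $y$ if $i=2$. Note that $\log|Y|=O(g^2)$. First apply the lemma to $(y,\mathbf v,\mathbf w)$, with $P_0=P_1$, $r=2$, $T=T_1^7$, and $\mathbf w$ as the coordinate in $K$, which has exponent $3$. The girths exceed $g$, while $\log\log(T|Y|)=O(\log g)$. Then apply it to $(y,\mathbf w)$, with $P_0=P_2$, $r=3$, $T=T_2^7$ and $K$ trivial. The girths exceed $g^2$, while $\log\log(T|Y|)=O(g^{3/2})$.

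Suppose instead that $D_p(\omega)$ has diameter at most $2L$ and contains a point within $L$ of $c_p$. Then $c_p$ is within $3L$ of every point of $D_p$. As $\ell>6L$, it is determined by $D_p$ and $c_p\bmod\ell$. So apply the lemma a third time, on $H\times\prod_pB_p$ with $D$ adjoined as the coordinate in $I$. Use the base groups $Q(E_p,n)$, $P_0=P$, $r=2$ and $T=n$, with flows $c_p\bmod2$ and with $(c_p\bmod\ell)_p$ as the coordinate in $K$. The girths exceed $n$, while the double logarithm is $O(\log n)$.

We obtain a stable triple $\mathbf A(\omega)=(A_1,A_2,A_3)$ and vectors $b_i(x,A_i)$. Put $A=A_1\cup A_2\cup A_3$. By property (a), outside a set of measure $o(1)$,
\begin{equation}\label{regular}
\text{for every }p\notin A(\omega),\text{ no point of $D_p(\omega)$ is within $L$ of }c_p.
\end{equation}

\emph{Windows.} A \emph{window} $U=\prod_pU_p$ is a translate in $\prod_pN_p$ of the cube with all coordinates in $\{0,\ldots,L\}$. Fix a set $A\subset P$ and a window $U$. For $\omega\in H'$, the colors $(p,c,v_p^c)$ with $p\notin A$ and $c\in U_p$ determine a subproduct $\Lambda(\mathbf v)\times\Lambda'(\mathbf w)$ of $G'_1\times G'_2$ with at most $k$ free factors. Call $(A,U,\omega)$ \emph{good} if $\|\pi(f)\|\le|\supp f|^{1/n}\|\lambda(f)\|$ for all $f$ in the group ring of this subproduct. Let
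$$\mc B=\{\omega:(A,U,\omega)\text{ is not good, and }D_p(\omega)\cap U_p=\emptyset\text{ for all }p\notin A\}.$$
We claim that for large $n$, and all $A$ and $U$,
\begin{equation}\label{bad}
\mu(\mc B)\le1/g.
\end{equation}

Suppose not. Membership in $\mc B$ depends only on $(y,\mathbf v,\mathbf w)$. The pairs $(y,\mathbf w)$ with $\mu(\mc B\mid y,\mathbf w)\ge1/2g$ have measure at least $1/2g$. Fix such a pair. For any $\mathbf v$ in its fibre of $\mc B$, the $\mathbf v'$ for which $\Lambda(\mathbf v')$ shares a free factor with $\Lambda(\mathbf v)$ have conditional measure at most $kT_1^{-2}$. Since $MkT_1^{-2}<1/2g$, we can choose $\mathbf v^1,\ldots,\mathbf v^M$ in the fibre so that no two $\Lambda(\mathbf v^i)$ share a free factor.

There are only $\exp\exp(O(g))$ possible $M$-tuples. So one tuple serves a set of pairs $(y,\mathbf w)$ of measure at least $\exp(-\exp(O(g)))$, and for some $y$ this set has at least that conditional measure. This exceeds $MkT_2^{-2}$, so we can in the same way choose $\mathbf w^1,\ldots,\mathbf w^M$ from it with no two $\Lambda'(\mathbf w^j)$ sharing a free factor. Padding with trivial groups, we see that $\pi$ restricts to a $(k,M)$-array on these groups, and every $(y,\mathbf v^i,\mathbf w^j)$ is in $\mc B$. This contradicts Proposition \ref{array} and proves \eqref{bad}.

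\emph{Localization.} Let $\rho=\pi\circ\theta_{L,n}$, as a representation of $G$ on $\ell^2(\prod_pQ_p)\otimes\mc H_\pi$, and let $\rho_{\mathbf A}=\rho\otimes\lambda_{A_1}\otimes\lambda_{A_2}\otimes\lambda_{A_3}$. For each triple $\mathbf A$ and window $U$ put
$$\xi_{\mathbf A,U}(\omega)=|U|^{-1/2}\,\xi(\omega)\otimes b_1(x,A_1)\otimes b_2(x,A_2)\otimes b_3(x,A_3)$$
if $\mathbf A(\omega)=\mathbf A$ and $(c_p)_p\in U$, and zero otherwise. The squared norms of these vectors sum to $1$. Each edge $(\omega,s)$ contributes to $\varphi_n(\theta_{L,n}a)$ a term of modulus at most twice its weight. In the sum below, this term is dropped if $\mathbf A$ changes along the edge. Otherwise it is multiplied by $L/(L+1)$ and by the three inner products in property (b). Hence
\begin{equation}\label{localize}
\varphi_n(\theta_{L,n}a)\le\sum_{\mathbf A,U}\langle\rho_{\mathbf A}(a)\xi_{\mathbf A,U},\xi_{\mathbf A,U}\rangle+\frac{2|S|}{L+1}+\frac{4(9+1+\ell^2)}{L^3}+o(1).
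\end{equation}
The two explicit errors add up to at most $C/L$.

The representation $\rho_{\mathbf A}$ is a multiple of $\rho\otimes\lambda_A$. Fell's unitary $\zeta\otimes\delta_\gamma\mapsto\rho(\gamma)^{-1}\zeta\otimes\delta_\gamma$, $\gamma\in G_A$, carries $\rho\otimes\lambda_A$ to $\rho'\otimes\lambda_A$, where $\rho'$ agrees with $\rho$ on $G_{P\setminus A}$ and is trivial on $G_A$. This unitary commutes with all functions of the coordinates in $Q_p$, $p\notin A$. So the image of $\xi_{\mathbf A,U}$ has the same distribution of these coordinates, and we may compress $(\rho'\otimes\lambda_A)(a)$ to the set where $c_p\in U_p$ for all $p\notin A$. A step inside this set does not change $v_p^c$ for $p\notin A$ and $c\in U_p$, because $U_p$ has diameter $L$. The compression is therefore a direct sum of blocks indexed by these restrictions. Each block is the image under $\pi$ of a matrix over the group ring of the corresponding $\Lambda(\mathbf v)\times\Lambda'(\mathbf w)$.

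By \eqref{regular} and \eqref{bad}, the total mass on blocks which are not good is at most $o(1)+8^{|P|}\prod_p|N_p|/g=o(1)$. Let $m$ be a finite principal submatrix of a good block. Each entry of $m^j$ is supported on at most $(2|S|+1)^j$ group elements. Estimating $\pi(m^j)$ entrywise and taking $j$th roots gives
$$\|\pi(m)\|\le(2|S|+1)^{1/n}\|\lambda(m)\|.$$
Finally, $\lambda_{G'}(m)$ is a compression of $(\rho'\otimes\lambda_A)(a)$ formed with $\lambda_{G'}$ in place of $\pi$. As in \eqref{reduced}, that operator has norm at most $\|\lambda(a)\|+o(1)$. So the sum in \eqref{localize} is at most $\|\lambda(a)\|+o(1)$.
\end{proof}

Since $\Phi$ is bounded, it cannot drop by $L^{-3}$ at every one of many successive substitutions. This removes the hypothesis of the lemma.

\begin{prop}\label{iterate}
Let $W$ be a product of two systems, let $\mc F\subset\C[W]$ and $\Sigma\subset W$ be finite, and let $\eps>0$. There is a composition of substitutions $\theta\colon W\to\widetilde W=\widetilde G\rtimes\widetilde H$ such that
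$$\|\theta f\|_{\max}\le\|\lambda(f)\|+\eps\qquad(f\in\mc F),$$
and such that the induced map $W\to\widetilde H$ is injective on $\Sigma$.
\end{prop}

\begin{proof}
For all products of two systems simultaneously, define $C^*$-seminorms on matrices over $\C[G]$ by
$$\|f\|_{L,0}=\|f\|_{\max},\qquad\|f\|_{L,i+1}=\limsup_n\|\theta_{L,n}f\|_{L,i}.$$
By induction and \eqref{reduced}, these are dominated by the reduced norms on $\C[G_1]$ and $\C[G_2]$, and hence by $\|\cdot\|_{\max}$ everywhere. For a pencil $a$, let $u_i(a)$ be the supremum of $\varphi(a)-\Phi(\nu_\varphi)/L$ over the $\|\cdot\|_{L,i}$-continuous states $\varphi$ of $M_d\otimes M_H(\C[G])$, where $\nu_\varphi$ is the measure of $\varphi$ on $H$. We prove by induction on $i$, for all $W$ and $a$, that
\begin{equation}\label{induction}
u_i(a)\le\max\big(\|\lambda(a)\|+C/L,\ \|a_0\|+2|S|-i/L^4\big).
\end{equation}

The case $i=0$ is clear. Let $\varphi$ be a $\|\cdot\|_{L,i+1}$-continuous state and let $\delta>0$. As $\Phi$ is concave and continuous, there is a real function $\psi$ on $H$ with $\int\psi\,d\nu\ge\Phi(\nu)$ for all probability measures $\nu$, and $\int\psi\,d\nu_\varphi\le\Phi(\nu_\varphi)+\delta$. Regard $\psi$ as a diagonal matrix. The top of the spectrum of $a-\psi/L$ for $\|\cdot\|_{L,i+1}$ is the upper limit of the tops of the spectra of $\theta_{L,n}(a-\psi/L)$ for $\|\cdot\|_{L,i}$. These are attained at pure states $\varphi_n$, which are also pure on the $\|\cdot\|_{\max}$-completions. With $\mu_n$ and $\nu_n$ their measures on $H'$ and $H$, we have along a subsequence
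$$\varphi(a)-\Phi(\nu_\varphi)/L-\delta\le\lim_n\big(\varphi_n(\theta_{L,n}a)-\Phi(\nu_n)/L\big).$$
If $\Phi(\nu_n)-\Phi(\mu_n)\le L^{-3}$ infinitely often, the right side is at most $\|\lambda(a)\|+C/L$ by Lemma \ref{step}. Otherwise it is at most $\limsup_nu_i(\theta_{L,n}a)-L^{-4}$, and we use the induction hypothesis and \eqref{reduced}. This proves \eqref{induction}.

It follows that $\|a\|_{L,i}\le\|\lambda(a)\|+(C+|S|)/L$ for large $i$. Let $\rho$ be a representation of $W$ realizing the $C^*$-seminorm $\limsup_L\limsup_i\|\cdot\|_{L,i}$. Then $\|\rho(a)\|\le\|\lambda(a)\|$ for all pencils. We now use Pisier's linearization argument \cite{p1}. Every self-adjoint matrix over the span of $1$ and the elements $(eh)^{\pm1}$ is a positive multiple of a pencil minus a scalar. So $\lambda(w)\mapsto\rho(w)$ is unital and completely positive on this span. Extend it to $C^*_r(W)$ by Arveson's theorem. The unitaries $\lambda(eh)$ lie in the multiplicative domain and generate $C^*_r(W)$, so $\rho$ is tempered.

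Now choose $L$, then $i\ge1$, and then $n_1,\ldots,n_i$ successively large, and take $\theta=\theta_{L,n_i}\cdots\theta_{L,n_1}$. This gives the norm estimate. For large $n_1$ the first map $W\to H'$ is injective on $\Sigma$, by the girth condition. The quotient map of a system onto its finite group factors through the finite group of any substitution, so $W\to\widetilde H$ is injective on $\Sigma$ too.
\end{proof}

\section{Counting $C^*$-norms}

We can now pass to the limit and prove the main theorem.

\begin{theorem}\label{main}
There are residually finite nonamenable groups $\Gamma_1$ and $\Gamma_2$, each with two generators, such that $C^*_r(\Gamma_1)\otimes C^*_r(\Gamma_2)$ has a unique $C^*$-norm.
\end{theorem}

\begin{proof}
Let $W^{(0)}=\F_2\times\F_2$ and $\eps_j=2^{-j-2}$. Enumerate the elements of $\C[W^{(0)}]$ with coefficients in $\mathbb Q+i\mathbb Q$ as $f_1,f_2,\ldots$, where $f_1$ and $f_2$ are the sums of the free generators and their inverses in the first and second factor. Put $\mc F_0=\{f_1,f_2\}$.

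Suppose $W^{(j-1)}$ and a finite set $\mc F_{j-1}\subset\C[W^{(j-1)}]$ are given. Choose a finite set $\Sigma$, containing $1$ and the supports of the elements of $\mc F_{j-1}$, such that a homomorphism which is injective on $\Sigma$ decreases their reduced norms by at most $\eps_j$. This is possible because these norms are almost attained on finitely supported vectors. Let $\theta_j\colon W^{(j-1)}\to W^{(j)}$ be given by Proposition \ref{iterate} for $\mc F_{j-1}$, $\Sigma$ and $\eps_j$.

There is a finite set $\mc G_j\subset\C[W_1^{(j)}]\cup\C[W_2^{(j)}]$ such that every representation $\pi$ of $W^{(j)}$ with $\|\pi(g)\|\le\|\lambda(g)\|+1$ for all $g\in\mc G_j$ satisfies
\begin{equation}\label{compact}
\|\pi(\theta_jf)\|\le\|\lambda(f)\|+2\eps_j\qquad(f\in\mc F_{j-1}).
\end{equation}
Otherwise an ultraproduct of counterexamples would be bitempered, since $g$ can be rescaled, and would contradict the choice of $\theta_j$. Let $\mc F_j$ consist of $\theta_j\mc F_{j-1}$, $\mc G_j$ and the image of $f_{j+2}$.

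Let $W^\infty=W_1^\infty\times W_2^\infty$ be the direct limit, and write $f^\infty$ for the image of $f$ in its group ring. Each moment of $(f^\infty)^*f^\infty$ for the canonical trace agrees with the corresponding moment at all late stages. So $\|\lambda(f^\infty)\|$ is at most the lower limit of the reduced norms of the images of $f$, and
\begin{equation}\label{limit}
\|\lambda(f^\infty)\|\le\|\lambda(f)\|+1/4\qquad(f\in\mc F_j,\ j\ge0).
\end{equation}
Hence every bitempered representation of $W^\infty$, pulled back to $W^{(j)}$, satisfies \eqref{compact}. The map from $W^{(j)}$ onto its finite group factors through $W^\infty$, so each set $\Sigma$ embeds in a finite quotient of $W^\infty$. It follows that
$$\|f^\infty\|_{\max}\le\|\lambda(f)\|+2\eps_j\le\|\lambda(f^\infty)\|+3\eps_j\qquad(f\in\mc F_{j-1}).$$

Let $\Gamma_i$ be the image of $\F_2$ in $W_i^\infty$. Letting $j\to\infty$ shows that the maximal and minimal norms of $W^\infty$ agree on $\C[\Gamma_1\times\Gamma_2]$. Both are unchanged on passing to these subgroups, so $C^*_r(\Gamma_1)\otimes C^*_r(\Gamma_2)$ has a unique $C^*$-norm. Every element of $\Gamma_1\times\Gamma_2$ comes from some $\Sigma$, so the groups are residually finite. Finally, \eqref{limit} gives $\|\lambda(f_i^\infty)\|\le2\sqrt3+1/4<4$ for $i=1,2$, so both groups are nonamenable by Kesten's criterion \cite{ke}.
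\end{proof}

In contrast, a single free subgroup already produces a continuum of norms. Recall from \cite{bg} that an \emph{$\ell^p$-representation} is one whose coefficients lie in $\ell^p$ for all vectors in some dense subspace. The supremum $\|\cdot\|_{\ell^p}$ of the norms in these representations defines $C^*_{\ell^p}(\Gamma)$, and $C^*_{\ell^2}(\Gamma)=C^*_r(\Gamma)$. For $0<t<1$ the function $w\mapsto t^{|w|}$ is positive definite on $\F_d$ \cite{h}. For $2\le p<\infty$, Okayasu \cite[Corollary 3.5]{o} showed that it extends to a state of $C^*_{\ell^p}(\F_d)$ if and only if $t\le(2d-1)^{-1/p}$. We follow Wiersma's method \cite{w}, replacing his diagonal subgroup by the graph of a homomorphism.

\begin{theorem}\label{many}
Let $\Gamma_1$ be a nonamenable discrete group, $\pi$ a representation of $\Gamma_1$ weakly containing $\lambda$, and $\Gamma_2$ a discrete group containing $\F_2$. For every $p\in[2,\infty)$, there are at least $2^{\aleph_0}$ $C^*$-norms on $C^*_\pi(\Gamma_1)\otimes C^*_{\ell^p}(\Gamma_2)$, where $C^*_\pi(\Gamma_1)$ is the $C^*$-algebra generated by $\pi(\Gamma_1)$.
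\end{theorem}

\begin{proof}
Choose $\F_d\le\Gamma_2$ and a homomorphism $q\colon\F_d\to\Gamma_1$ with nonamenable image. By the cogrowth theorem of Grigorchuk and Cohen \cite{g,c}, there is $1<\kappa<2d-1$ such that $\ker q$ has $O(\kappa^n)$ elements of length $n$. Let $\Delta=\{(q(w),w):w\in\F_d\}\cong\F_d$. For
$$(2d-1)^{-1/p}<t<\kappa^{-1/p},$$
let $\varphi_t$ be the positive definite function on $\Gamma_1\times\Gamma_2$ which equals $t^{|w|}$ at $(q(w),w)$ and vanishes off $\Delta$. Let $\rho_t$ be its GNS representation.

Any two-sided translate of $\varphi_t$ has at most one point of its support in $\Gamma_1$. Its restriction to $\Gamma_2$ lies in $\ell^p$, because $\sum t^{p|w|}$ converges over each coset of $\ker q$. So $\rho_t$ is tempered on $\Gamma_1$ and is an $\ell^p$-representation on $\Gamma_2$. Thus $\alpha_t=\max(\|\cdot\|_{\min},\|\rho_t(\cdot)\|)$ is a $C^*$-norm on $C^*_\pi(\Gamma_1)\otimes C^*_{\ell^p}(\Gamma_2)$.

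Given $t<t'$ in our interval, choose $r>p$ with $t<(2d-1)^{-1/r}<t'$. Then $\varphi_t\in\ell^r$, so $\rho_t|_\Delta$ is an $\ell^r$-representation. On $\C[\Delta]$, the minimal norm comes from the tensor product of $\pi\circ q$ with an $\ell^p$-representation, which is also an $\ell^r$-representation. Hence $\alpha_t\le\|\cdot\|_{\ell^r}$ on $\C[\Delta]$. The state $\varphi_{t'}|_\Delta$ is continuous for $\alpha_{t'}$, but by Okayasu's theorem it is not continuous for $\|\cdot\|_{\ell^r}$. So $\alpha_t\ne\alpha_{t'}$.
\end{proof}

\begin{remark}
By Theorem \ref{many}, neither group in Theorem \ref{main} contains $\F_2$. By \cite{w}, neither of their reduced $C^*$-algebras forms a nuclear pair with itself, so the two sides of the construction had to be different. The difference is used in the first application of Lemma \ref{sections}, where flows modulo $3$ cannot predict flows modulo $2$. Two questions are left open here. We do not know whether $C^*_r(\Gamma)\otimes C^*_r(\Gamma)$ has $2^{\aleph_0}$ $C^*$-norms for every nonamenable $\Gamma$, nor whether $C^*(\Gamma_1)$ and $C^*_r(\Gamma_2)$ can form a nuclear pair when both groups are nonamenable.
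\end{remark}

\end{document}
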